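\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\gll}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Ext}{\mathsf{E}_N}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\din}{\partial_{\mathrm{in}}}
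\newcommand{\dout}{\partial_{\mathrm{out}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\rchi}{\overline{\chi}}

\title{Changes of variable on the equivariant skein lasagna module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\gll_N$ skein lasagna module built from a monic polynomial $P$
over a commutative ring $k$ is a functor of the ring extension
$k\subset k[x]/(P)$. Differentiating gives a flat logarithmic connection over
$\ZZ$ and extends the known $\sll_2$-action to the positive half of the Witt
algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Morrison, Walker, and Wedrich \cite{MWW1} used Khovanov--Rozansky
$\gll_N$-homology to attach a skein lasagna module to a smooth 4-manifold $W$
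with a link $L$ in its boundary. It can be computed from a handle decomposition
\cite{MN,ManWW}, and Ren and Willis \cite{RenW} distinguished exotic pairs with
it.

The equivariant and deformed versions \cite{MWW2} depend on a commutative ring
$k$ and a monic polynomial $P\in k[x]$ of degree $N$. The homology of the unknot
is then $A_P=k[x]/(P)$, and we denote the skein lasagna module by
$\Sk(W,L;k,P)$. The original module is the case $P=x^N$. The equivariant module
is the case of the generic polynomial over $R=\ZZ[E_1,\dots,E_N]$.

Khovanov and Rozansky \cite{KR} found that polynomial vector fields act on
triply graded homology. Qi, Robert, Sussan, and Wagner made them act on
$\gll_N$-foams \cite{QRSW1} and obtained an $\sll_2$-action on equivariant link
homology \cite{QRSW2}. Gu\'erin and Roz extended this to the positive half of the
Witt algebra, for uncolored \cite{GR1} and colored links \cite{GR2}.

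For 4-manifolds, Qi, Robert, Sussan, Wagner, and Wedrich
\cite[Theorem 4.1]{QRSWW} proved that $\sll_2$ acts on the equivariant skein
lasagna module, and they predicted an extension to the Witt algebra. These
actions on $\gll_N$-theories are infinitesimal, and their formulas require
division by $2$.

Here we prove that every change of variable acts, over any ground ring. The main
result is Theorem \ref{thm:main}. Fix an integral lift of the mod $2$
self-intersection function of $(W,L)$, as in Definition \ref{dfn:char}; one
always exists. Then \emph{every $k$-algebra isomorphism $A_P\to A_Q$ induces an
isomorphism $\Sk(W,L;k,P)\to\Sk(W,L;k,Q)$, compatibly with composition and with
change of ground ring.} The isomorphism of algebras need not preserve the
generator $x$, the grading, or the Frobenius trace. This has the following
consequences.
\begin{itemize}
\item The equivariant module over $\ZZ[E_1,\dots,E_N]$ has a flat connection with
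logarithmic poles along the discriminant. In particular it carries an integral
Witt action, whose generators satisfy a linear recurrence of order $N$
(Corollary \ref{cor:witt}). Over $\QQ$, no other vector field on the base lifts
to all skein lasagna modules (Proposition \ref{prop:sharp}).
\item The $\sll_2$-action of \cite{QRSWW} differs from this connection by explicit
$R$-linear operators, and it extends to the Witt algebra as predicted
(Theorem \ref{thm:compare}).
\item The associated primes of the equivariant module belong to an explicit list,
indexed in each characteristic by the partitions of $N$
(Theorem \ref{thm:primes}).
\item Over a field of characteristic $p$, with $N$ a power of $p$, the original
module is free over the algebra $k[x]/(x^N)$ of any component of $L$
(Theorem \ref{thm:free}). For links in $\sphere^3$ this answers the prime power
case of a question of Wang \cite{Wang}, with field coefficients.
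\end{itemize}

Some cases of independence of the variable were known. Over $\mathbb{C}$, the
isomorphism type of deformed homology depends only on the multiplicities of the
roots of $P$. This is due to Mackaay and Vaz \cite{MV} for $N=3$, to Rose and
Wedrich \cite{RoseW} for all $N$, and to Morrison, Walker, and Wedrich
\cite[Theorem C]{MWW2} for skein lasagna modules. For $N=2$, rescaling the trace
was studied in \cite{Kh,INY}.

Our action on foams integrates a variant of the action in \cite{QRSW1}. It is
also close to the deformed foam evaluation of Khovanov and Kitchloo \cite{KK}. We
handle Reidemeister moves by rigidity and passage to generic roots, a method of
Bar-Natan \cite{BN}, Blanchet \cite{Bl}, and Ehrig, Tubbenhauer, and Wedrich
\cite{ETW}. Twisting each sheet of a filling according to its Euler
characteristic is the idea behind the green dots of \cite{QRSWW}.

Integrating the known formulas directly would require square roots, and would
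involve a change of variable $\phi$ through more than its class in $A_P$. We
remove the square roots using rotation numbers and the integral lift above. We
remove the second problem by twisting only the thick resolutions of negative
crossings.

Section \ref{sec:alg} collects the algebra of changes of variable. In Section
\ref{sec:link} they act on foams and link homology, and in Section
\ref{sec:skein} on the skein lasagna module. Section \ref{sec:inf} treats the
infinitesimal action and Section \ref{sec:structure} the module structure.
Section \ref{sec:ex} contains computations for $\ball^4$ and
$\ball^2\times\sphere^2$.

\subsection{Conventions}
Rings are commutative and unital. Fix $N\geq2$. Let
$R=\ZZ[X_1,\dots,X_N]^{S_N}=\ZZ[E_1,\dots,E_N]$, where $\deg X_i=2$ and the $E_m$
are the elementary symmetric polynomials. Set
\[
\PP=\prod_i(x-X_i),\qquad \Delta=\prod_{i<j}(X_i-X_j)^2,\qquad
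R_a=\ZZ[X_1,\dots,X_N]^{S_a\times S_{N-a}}.
\]
We identify $A=R[x]/(\PP)$ with $R_1$ by $x=X_1$. A monic polynomial $P\in k[x]$
of degree $N$ is the image of $\PP$ under a unique ring map $R\to k$, and then
$A_P=k\otimes_RA$.

Four-manifolds are smooth, compact, and oriented. Links and surfaces in them are
oriented, framed, and uncolored. Quantum and homological shifts are written $q$
and $t$, and $[n]=(q^n-q^{-n})/(q-q^{-1})$. The rotation number $\rot$ of an
oriented plane curve is its total turning divided by $2\pi$.

\section{Algebraic background}\label{sec:alg}

\begin{dfn}
The objects of the category $\Ext$ are pairs $(k,P)$ with $P\in k[x]$ monic of
degree $N$. A morphism $\tau\colon(k,P)\to(l,Q)$ is a ring map
$\tau\colon A_P\to A_Q$ such that $\tau(k)\subset l$ and the induced map
$l\otimes_kA_P\to A_Q$ is bijective. It is a \emph{base change} if $\tau(x)=x$.
It is a \emph{change of variable} if $k=l$ and $\tau$ is $k$-linear.
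\end{dfn}

Changes of variable are invertible. Every morphism is a base change followed by a
change of variable.

The splitting algebra $\tilde k=k\otimes_R\ZZ[X_1,\dots,X_N]$ is free over each
$k\otimes_RR_a$, with a basis containing $1$. Hence $k\otimes_RR_a$ is a subring
of $\tilde k$, and an element of this subring is a unit as soon as it is a unit
of $\tilde k$. For a polynomial $g$, write
$\partial g(x,y)=(g(x)-g(y))/(x-y)$.

\begin{lem}\label{lem:u}
Let $\tau\colon(k,P)\to(l,Q)$ be a morphism and let $\phi\in l[x]$ represent
$\tau(x)$.
\begin{enumerate}
\item The rule $X_i\mapsto\phi(X_i)$ extends $\tau$ to an $S_N$-equivariant ring
map $\tilde k\to\tilde l$. The image of $k\otimes_RR_a$ spans $l\otimes_RR_a$
over $l$.
\item For $i\neq j$, the element $u_{ij}=u_{ij}^\tau=\partial\phi(X_i,X_j)$ is a
unit of $\tilde l$ which depends only on $\tau$. One has
$\tau(X_i-X_j)=u_{ij}(X_i-X_j)$.
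\item For composable morphisms,
$u_{ij}^{\sigma\tau}=u_{ij}^\sigma\,\sigma(u_{ij}^\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $l\otimes_kA_P\cong A_Q$, the image of $P$ in $l[x]$ is the characteristic
polynomial of $\phi$ on $A_Q$, which is $\prod_i(x-\phi(X_i))$. So the extension
exists. It maps $k\otimes_RR_a$ into $l\otimes_RR_a$ and is compatible with
composition. The spanning statement holds for base changes and for invertible
morphisms, hence in general.

For any $\phi$, the determinant of $1,\phi,\dots,\phi^{N-1}$ in the basis
$1,x,\dots,x^{N-1}$ of $A_Q$ is
\[
J=\prod_{i<j}\partial\phi(X_i,X_j).
\]
Indeed, for generic $Q$ and $\phi$ it is a quotient of two Vandermonde
determinants. Thus $\phi$ generates $A_Q$ exactly when $J$ is a unit, and then
each $u_{ij}$ is a unit. Adding $Qg$ to $\phi$ changes $u_{ij}$ by
$Q(X_i)\partial g(X_i,X_j)+g(X_j)\partial Q(X_i,X_j)$. This is zero, because
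$\PP(X_i)$ and $\partial\PP(X_i,X_j)$ vanish in $\ZZ[X_1,\dots,X_N]$ for
$i\neq j$. Part (3) is the chain rule for divided differences.
\end{proof}

Set
\[
\omega_i=\prod_{j\neq i}u_{ij},\qquad U_a=\prod_{i<j\leq a}u_{ij},\qquad
\Omega_a=\prod_{i\leq a}\omega_i,\qquad \omega=\Omega_1 .
\]
Then $U_a$ and $\Omega_a$ are units of $l\otimes_RR_a$, and $\omega$ is a unit of
$A_Q$. They all satisfy the identity of Lemma \ref{lem:u}(3), and they equal $1$
for a base change.

There is a universal morphism. Take $\phi=b_0+b_1x+\dots+b_{N-1}x^{N-1}$ with
indeterminate coefficients, and let
\[
H=R[b_0,\dots,b_{N-1}][J^{-1}].
\]
Let $\eta_0\colon R\to H$ be the inclusion, and define $\eta_1\colon R\to H$ by
substituting $\phi(X_i)$ for $X_i$. Then $x\mapsto\phi$ defines a morphism
$\tau_\un\colon(R,\PP)\to(H,\PP)$ which restricts to $\eta_1$. Any
$\tau\colon(k,P)\to(l,Q)$ is a specialization of $\tau_\un$: the coefficients of
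$Q$ and of $\tau(x)$ define a ring map $H\to l$, and the base changes along
$R\to k$ and $H\to l$ intertwine $\tau_\un$ with $\tau$.

\begin{lem}\label{lem:H}
The maps $\eta_0$ and $\eta_1$ are flat and have a common left inverse. If
$\pp\subset R$ is prime, then so are $\eta_0(\pp)H$ and $\eta_1(\pp)H$.
\end{lem}

\begin{proof}
Specializing $\phi$ to $x$ gives the left inverse. The map $\eta_0$ is flat, and
$H/\eta_0(\pp)H$ is a nonzero localization of a polynomial ring over $R/\pp$. Ring
maps $H\to l$ correspond to triples consisting of two monic polynomials $P,Q$ of
degree $N$ over $l$ and an $l$-algebra isomorphism $A_P\to A_Q$. Inverting the
isomorphism gives an involution of $H$ which exchanges $\eta_0$ and $\eta_1$.
\end{proof}

\section{Symmetries of link homology}\label{sec:link}

\subsection{Webs and foams}
We use the webs and foams of \cite{RW,ETW}, with the terminology of
\cite[Section 3.1]{QRSWW}. Webs lie in a disk and may have endpoints of thickness
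$1$. A facet of thickness $a$ is decorated by an element of $R_a$. Up to isotopy,
each foam is in \emph{good position}, meaning that it is a composite of
\emph{basic foams}. These are traces of isotopies, decorations, associativity
foams, zips, unzips, digon-cups, digon-caps, cups, caps, and saddles.

A \emph{coloring} $c$ of a foam $F$ gives each facet of thickness $a$ an
$a$-element subset of $\{1,\dots,N\}$. At a binding, the thick facet must receive
the disjoint union of the colors of the thin ones. Let $F_i$ be the union of the
facets whose color contains $i$, and $F_{ij}$ the union of those whose color
contains exactly one of $i,j$. For a colored web, define $\Gamma_i$ in the same
way and set $n_{ij}(\Gamma)=\chi(\Gamma_i\cap\Gamma_j)$.

The \emph{value} of a decoration on a facet of color $I$ is obtained by applying a
permutation that takes $\{1,\dots,a\}$ to $I$. The Robert--Wagner evaluation
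\cite{RW} of a closed foam is
\begin{equation}\label{eq:RW}
\langle F\rangle=\sum_c\pm\,p(F,c)\prod_{i<j}(X_i-X_j)^{-\chi(F_{ij})/2}\ \in R.
\end{equation}
Here $p(F,c)$ is the product of the values of the decorations, and the sign does
not depend on the decorations.

Let $\Hom(\Gamma,\Gamma')$ be the $R$-span of the foams from $\Gamma$ to
$\Gamma'$, modulo the combinations all of whose closures evaluate to zero. By
\cite[Theorem 3.30]{RW} and \cite[Section 2]{ETW}, for webs with $2r$ endpoints
this is a free $R$-module of graded rank
\begin{equation}\label{eq:rank}
q^{r(N-1)}\,\mathrm{MOY}(\overline{\Gamma}\cup\Gamma'),
\end{equation}
where $\mathrm{MOY}$ is the Murakami--Ohtsuki--Yamada evaluation and
$\overline\Gamma$ is the mirror image of $\Gamma$. Over $(k,P)$ we use
$k\otimes_R\Hom(\Gamma,\Gamma')$, so that decorations lie in $k\otimes_RR_a$.

\subsection{The action on foams}
Fix a morphism $\tau\colon(k,P)\to(l,Q)$.

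\begin{dfn}\label{dfn:weight}
The \emph{weight} $\kappa(F)$ of a basic foam is the following invertible
decoration.
\begin{itemize}
\item For a zip with thin facets of thicknesses $a$ and $a'$, put $U_{a+a'}$ on
the thick facet, and $U_a^{-1}$ and $U_{a'}^{-1}$ on the thin ones. For a
digon-cap, use the inverses of these decorations.
\item For a cup, cap, or saddle of thickness $a$, use
$U_a^{e}\,\Omega_a^{-(e+\varrho)/2}$. Here $e=1$ for cups and caps, $e=-1$ for
saddles, and $\varrho=\pm1$ is the change in the rotation number of the
underlying curves.
\item All other basic foams have weight $1$.
\end{itemize}
The weight of a foam in good position is the product of the weights of its
pieces. Set $\Phi_\tau(F)=\kappa(F)\,\tau(F)$, where $\tau(F)$ is obtained by
applying $\tau$ to the decorations.
\end{dfn}

For a subcomplex $Y$ of a foam $F\colon\Gamma\to\Gamma'$, write
$\rchi(Y)=\chi(Y)-\chi(Y\cap\Gamma)$.

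\begin{lem}\label{lem:weight}
Let $F\colon\Gamma\to\Gamma'$ be in good position. In a coloring $c$, the value of
$\kappa(F)$ is
\begin{equation}\label{eq:kappa}
\kappa(F,c)=\prod_i\omega_i^{-(\rchi(F_i)+\rot\Gamma'_i-\rot\Gamma_i)/2}\
\prod_{i<j}u_{ij}^{\rchi(F_i\cap F_j)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:chi}
\rchi(F_{ij})=\rchi(F_i)+\rchi(F_j)-2\rchi(F_i\cap F_j)
+n_{ij}(\Gamma')-n_{ij}(\Gamma).
\end{equation}
\end{lem}

\begin{proof}
Relative Euler characteristics add under composition, so we may assume that $F$
is basic. For a cup, cap, or saddle of color $I$, we have $\rchi(F_i)=e$ and
$\rot\Gamma'_i-\rot\Gamma_i=\varrho$ when $i\in I$. We have
$\rchi(F_i\cap F_j)=e$ when both $i$ and $j$ lie in $I$, and $\rchi(F_{ij})=e$
when exactly one does. All other terms vanish, and both formulas follow.

For the remaining basic foams, each $F_i$ is the trace of an isotopy. Nonzero
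terms occur only in the four cases below, with $i$ and $j$ on different thin
facets:
\[
\begin{array}{c|cccc}
 &\text{zip}&\text{unzip}&\text{digon-cup}&\text{digon-cap}\\ \hline
\rchi(F_i\cap F_j)&1&0&0&-1\\
\rchi(F_{ij})&-1&-1&1&1\\
n_{ij}(\Gamma')-n_{ij}(\Gamma)&1&-1&1&-1
\end{array}
\]
The first row gives \eqref{eq:kappa}, and the three rows together give
\eqref{eq:chi}.
\end{proof}

\begin{prop}\label{prop:foam}
Definition \ref{dfn:weight} gives $\tau$-semilinear maps
\[
\Phi_\tau\colon k\otimes_R\Hom(\Gamma,\Gamma')\to l\otimes_R\Hom(\Gamma,\Gamma').
\]
They respect composition and planar gluing, and
$\Phi_{\sigma\tau}=\Phi_\sigma\Phi_\tau$.
\end{prop}

\begin{proof}
For well-definedness it is enough to treat $\tau=\tau_\un$, since the general
case follows by extension of scalars. If $F$ is closed, Lemma \ref{lem:weight}
gives
\[
\kappa(F,c)=\prod_{i<j}u_{ij}^{-\chi(F_{ij})/2}.
\]
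Comparing with \eqref{eq:RW} and Lemma \ref{lem:u}(2), we get
$\langle\Phi_\tau(F)\rangle=\tau\langle F\rangle$.

Let $Z$ be a combination of foams in good position which is zero in
$\Hom(\Gamma,\Gamma')$. For any closure $G$ in good position, closing
$\Phi_\tau(Z)$ with $\Phi_\tau(G)$ gives $\tau(0)=0$. Weights are invertible, so
by Lemma \ref{lem:u}(1) the $\Phi_\tau(G)$ span all closures over $H$. Finitely
many closures embed $\Hom(\Gamma,\Gamma')$ in a free $R$-module, and $H$ is flat
over $R$. Hence $\Phi_\tau(Z)=0$. In particular, $\Phi_\tau(F)$ does not depend on
how $F$ is put in good position.

Compatibility with gluing is part of the definition. The last assertion follows
from Lemma \ref{lem:u}(3).
\end{proof}

\subsection{Link homology}
Let $\one$ be the oriented resolution of a crossing, and $\B$ the resolution with
an edge of thickness $2$. Positive and negative crossings are assigned the
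complexes
\[
\B\xrightarrow{\ \text{unzip}\ }q^{-1}\one
\qquad\text{and}\qquad
q\one\xrightarrow{\ \text{zip}\ }\B
\]
respectively, with $\B$ in homological degree $0$. Planar gluing gives a complex
$[T]$ for each tangle diagram $T$. For a link diagram $D$, the homology of
$k\otimes_R\Hom(\emptyset,[D])$ is denoted by $\KR(D;k,P)$. We use two standard
facts \cite{ETW,MWW2}.
\begin{enumerate}
\item[(K1)] A Reidemeister move $T\to T'$ induces a homotopy equivalence
$[T]\to[T']$ over $R$ of bidegree zero. For a first move creating a kink of sign
$\pm1$, the source must be shifted by $t^{\pm1}q^{\mp N}$.
\item[(K2)] Decorating an edge of $T$ by $g\in A_P$ is a chain map. Its homotopy
class depends only on the strand containing the edge.
\end{enumerate}
For a link component $K$, we write $g(x_K)$ for the resulting operator on
homology.

For a resolution $\Gamma$ of $T$, let $\theta_\Gamma$ be the identity foam
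decorated by $U_2^{-1}$ on each thick edge that comes from a negative crossing.
For a morphism $f\colon\Gamma\to\Gamma'$ between resolutions of two tangle
diagrams, set
\[
\hPhi_\tau(f)=\theta_{\Gamma'}\circ\Phi_\tau(f)\circ\theta_\Gamma^{-1},
\]
and extend this entrywise to maps $[T]\to[T']$. This operation respects
composition and planar gluing, and
$\hPhi_{\sigma\tau}=\hPhi_\sigma\hPhi_\tau$ by Lemma \ref{lem:u}(3).

It also fixes the differentials. An unzip has weight $1$, and the weight $U_2$ of
the zip at a negative crossing is cancelled by $\theta$. Therefore $\hPhi_\tau$
preserves chain maps and homotopies. Taking $T=\emptyset$ and $T'=D$ gives a
semilinear chain map, and hence a map
\[
\Phi_{\tau,D}\colon\KR(D;k,P)\to\KR(D;l,Q).
\]
For any chain map $f\colon[D]\to[D']$ we have
\begin{equation}\label{eq:nat}
\Phi_{\tau,D'}\circ f=\hPhi_\tau(f)\circ\Phi_{\tau,D}.
\end{equation}

The next lemma is the usual rigidity argument of \cite{BN,ETW}, stated in all
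quantum degrees.

\begin{lem}\label{lem:rigid}
Let $T$ be one side of a Reidemeister move with $r$ strands. Decorating the
strands identifies $A^{\otimes r}$ with the ring of homotopy classes of
endomorphisms of $[T]$ of homological degree zero. The same holds after any flat
extension of $R$.
\end{lem}

\begin{proof}
If $T$ has no crossings, its endomorphisms form the state space of $r$ circles,
which is $A^{\otimes r}$. By (K1) this settles the first two moves. A side of a
third move is a braid if orientations are ignored. Gluing on the inverse braid is
an equivalence of homotopy categories, by invariance under second moves. It takes
$[T]$ to a crossingless tangle up to homotopy, and it preserves decorations at the
free ends. Finally, homology commutes with flat extension.
\end{proof}

\begin{prop}\label{prop:reid}
Let $f\colon[T]\to[T']$ be the equivalence of a Reidemeister move. For the second
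and third moves, $\hPhi_\tau(f)\simeq f$. For a first move which changes the
writhe by $s$ and the rotation number by $\varrho$,
\[
\hPhi_\tau(f)\simeq f\circ\omega^{-(s+\varrho)/2},
\]
where $\omega$ decorates the strand.
\end{prop}

\begin{proof}
Homotopies specialize, so we may take $\tau=\tau_\un$. Both $f$ and
$\hPhi_\tau(f)$ are homotopy equivalences. By Lemma \ref{lem:rigid},
\[
\hPhi_\tau(f)\simeq f\circ\delta
\quad\text{for a unique unit}\quad \delta\in H\otimes_RA^{\otimes r}.
\]
Let $\FF$ be the fraction field of
$\tilde H=\ZZ[X_1,\dots,X_N,b_0,\dots,b_{N-1}][J^{-1}]$. Then
$\FF\otimes_RA\cong\FF^N$, with primitive idempotents $\pi_1,\dots,\pi_N$. So
$\delta$ is determined by its values
\[
\delta_c=\delta(X_{c_1},\dots,X_{c_r})\in\tilde H^\times,
\qquad c\in\{1,\dots,N\}^r.
\]

\emph{Reduction to one matrix entry.} View $c$ as a coloring of the strands. Let
$\pi_c$ be the chain endomorphism of $[T]$ or $[T']$ over $\FF$ which puts
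$\pi_{c_m}$ on every edge of the $m$th strand. At a crossing of equal colors it
kills $\B$, which then has no coloring. At a crossing of different colors it kills
$\one$, on whose arcs it puts orthogonal idempotents. Hence $\pi_c$ is supported
on a single resolution, $\Gamma_c$ of $T$ or $\Gamma'_c$ of $T'$. It follows that
$d\pi_c=\pi_cd=\pi_cd\pi_c=0$, so $\pi_c(dh+hd)\pi_c=0$ for every $h$. Thus
\[
\pi_c\,\hPhi_\tau(f)\,\pi_c=\delta_c\,\pi_cf\pi_c .
\]
By (K2), $\pi_c$ is homotopic to a decoration at the endpoints, which commutes with
$f$. So $\pi_cf\pi_c\simeq f\pi_c$, and this is not null-homotopic by Lemma
\ref{lem:rigid}. In particular $\pi_cf\pi_c\neq0$.

Suppose that the entry $f_c\colon\Gamma_c\to\Gamma'_c$ of $f$ is a rational
multiple of an undecorated foam $F$, all of whose facets meet the boundary. Then
$c$ extends to a coloring of $F$, because $\pi_cF\pi_c\neq0$. The extension is
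unique, and we obtain
\begin{equation}\label{eq:deltac}
\delta_c=\theta_{\Gamma'_c}(c)\,\kappa(F,c)\,\theta_{\Gamma_c}(c)^{-1}.
\end{equation}

\emph{First move.} It suffices to treat moves that create a kink. Then $\Gamma_c$
is an arc, and $\Gamma_c'$ is an arc together with a circle of rotation number
$\varrho$. By \eqref{eq:rank}, morphisms in either direction have graded rank
$q^{N-1}[N]^2$, with lowest term $q^{1-N}$. If $s=1$, then $f_c$ has degree $1-N$
by (K1), so it is a multiple of the cup. Hence
$\delta_c=\omega_c^{-(1+\varrho)/2}$. If $s=-1$, the corresponding entry of the
inverse of $f$ has degree $1-N$, so it is a multiple of the cap. The same
reduction gives $\delta_c^{-1}=\omega_c^{-(1-\varrho)/2}$. Both values agree with
the claim.

\emph{Second move.} Let $T$ be the crossingless side, with either relative
orientation of the strands. In $\Gamma'_c$ both crossings have the same resolution
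$\Gamma$, namely $\one$ if $c_1=c_2$ and $\B$ otherwise. The shifts cancel, so
$f_c$ has degree zero. Bending identifies $\Hom(T,\Gamma'_c)$ with
$\Hom(\Gamma,\Gamma)$. Its graded rank is $q^{2(N-1)}[N]^2$ or
$q^{2(N-1)}[2][N][N-1]$, and in both cases the lowest term is $1$. Thus $f_c$ is a
multiple of the bent identity foam $F\cong\Gamma\times[0,1]$.

For this foam, $\rchi(F_i)=0$ for all $i$, and no rotation number changes. If
$c_1=c_2$, all factors in \eqref{eq:deltac} equal $1$. If $c=(i,j)$ with
$i\neq j$, then $F_i\cap F_j$ is a disk disjoint from $T$, so
$\kappa(F,c)=u_{ij}$ by \eqref{eq:kappa}. Exactly one crossing is negative, so
$\theta_{\Gamma'_c}(c)=u_{ij}^{-1}$. In both cases $\delta_c=1$.

\emph{Third move for positive braids.} Consider
$\sigma_1\sigma_2\sigma_1\to\sigma_2\sigma_1\sigma_2$, with strands numbered from
left to right at the bottom. All $\theta$ are trivial. Suppose first that
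$c_1=c_2$ or $c_2=c_3$. Then $\Gamma_c$ and $\Gamma'_c$ are the same web with the
same shift: the identity web, $\B_1\B_2$, or $\B_2\B_1$. Its endomorphisms have
graded rank $q^{3(N-1)}[N]^3$ or $q^{3(N-1)}[2]^2[N][N-1]^2$, with lowest term
$1$. So $f_c$ is a multiple of the identity, and $\delta_c=1$.

We deduce the other values by congruences. Each
$u_{ij}=b_1+b_2(X_i+X_j)+\cdots$ is monic and linear in $b_1$, hence prime in the
polynomial ring. The unit $\delta_c$ specializes to $1$ at $\phi=x$. Therefore
\[
\delta_c=\prod_{i<j}u_{ij}^{m_{ij}}\quad\text{for some }m_{ij}\in\ZZ .
\]
If $c$ and $c'$ agree once $i$ is identified with $j$, then $\delta_c$ and
$\delta_{c'}$ agree once $X_i$ is identified with $X_j$. For $N=2$, each
$\delta_c$ is a power of $b_1$, so $\delta_c=\delta_{(1,1,1)}=1$.

For $N\geq3$, encode $\delta_c$ by the quadratic form
$m_c=\sum_{i<j}m_{ij}z_iz_j$, which has no square terms. After $X_i$ and $X_j$ are
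identified, the polynomials $\partial\phi(X_v,X_w)$, $v\leq w$, in the remaining
$N-1$ variables are still distinct primes. So the agreement above says that
$m_c\equiv m_{c'}$ modulo $z_i-z_j$. Let $i,j,n$ be distinct. Comparing $(i,j,n)$
with $(j,j,n)$ and with $(i,j,j)$ shows that $m_{(i,j,n)}$ is an integer multiple
of $(z_i-z_j)(z_j-z_n)$. It has no term $z_j^2$, so it is zero. Comparing
$(i,j,i)$ with $(i,i,i)$ and with $(i,j,n)$ shows that $m_{(i,j,i)}$ is an integer
multiple of $(z_i-z_j)(z_i-z_n)$. It has no term $z_i^2$, so it is zero too. Thus
$\delta=1$.

\emph{Other third moves.} Each can be realized, inside its disk, by a sequence of
second moves and of the move just treated or its inverse \cite{Po}. The composite
equivalence is fixed by $\hPhi_\tau$ up to homotopy. By Lemma \ref{lem:rigid} it
differs from $f$ by a unit of degree zero in $A^{\otimes3}$, that is, by a sign.
\end{proof}

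\subsection{Link cobordisms}
A framed cobordism $\Sigma$ induces a map $\KR(\Sigma)$, the composite of the
Reidemeister equivalences, cups, caps, and saddles in a movie for $\Sigma$. This
makes $\KR$ a lax monoidal functor on framed links in 3-spheres; see \cite{ETW},
\cite{MWW1}, and \cite[Theorems 2.1 and 2.2]{MWW2}. The identities involved hold
up to homotopy over $R$, so they hold for every $(k,P)$. By (K2), a connected
component $S$ of $\Sigma$ may be decorated by $g\in A_P$, and the resulting map
does not depend on where the decoration sits on $S$. We denote this decoration by
$g(x_S)$.

For a framed knot $K$ in a 3-sphere, let $\mu(K)=\fr(K)+1$, where $\fr(K)$ is the
framing number. Extend $\mu$ to links by summing over components. In a blackboard
framed diagram $D$ of a link $L$, the integer $\rot(K)+\mu(K)$ is even for each
component $K$. Indeed, the rotation number and the number of double points of a
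generic closed plane curve have opposite parities. So we may define
\begin{equation}\label{eq:PsiL}
\Psi_{\tau,L}=\prod_{K\subset L}\omega(x_K)^{(\rot(K)+\mu(K))/2}\circ\Phi_{\tau,D}.
\end{equation}

\begin{thm}\label{thm:link}
The map $\Psi_{\tau,L}\colon\KR(L;k,P)\to\KR(L;l,Q)$ is well defined for a framed
link in a 3-sphere, and $\Psi_{\sigma\tau,L}=\Psi_{\sigma,L}\Psi_{\tau,L}$. It
respects split unions, it intertwines $g(x_K)$ with $\tau(g)(x_K)$, and on the
$0$-framed unknot it is $\tau\colon A_P\to A_Q$. For a framed cobordism
$\Sigma\colon L\to L'$,
\begin{equation}\label{eq:cob}
\Psi_{\tau,L'}\circ\KR(\Sigma)
=\KR\Big(\prod_S\omega(x_S)^{m(S)}\,\Sigma\Big)\circ\Psi_{\tau,L},
\qquad
m(S)=\frac{\mu(\dout S)-\mu(\din S)-\chi(S)}2\in\ZZ,
\end{equation}
where $S$ runs over the connected components of $\Sigma$.
\end{thm}

\begin{proof}
The composition law and the compatibility with split unions and decorations follow
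from the same properties of $\hPhi$ and from Lemma \ref{lem:u}(3). On a round
unknot, the factor in \eqref{eq:PsiL} cancels the weight of the cup, which leaves
$\tau$.

Choose a movie for $\Sigma$. Under $\hPhi_\tau$, a planar isotopy is fixed, and a
cup, cap, or saddle on $S$ is multiplied by $\omega(x_S)^{-(e+\varrho)/2}$. Apply
\eqref{eq:nat} and Proposition \ref{prop:reid} to each step. This gives
\eqref{eq:cob} with $\Phi$ in place of $\Psi$ and with the integer exponent
\[
-\tfrac12\big(\chi(S)+\rot(\dout S)-\rot(\din S)+w(S)\big),
\]
where $w(S)$ is the signed count of first moves on $S$. This count is the change
in the writhe of the sublink carried by $S$. That writhe is the linking number of
the sublink with its push-off, and $S$ is disjoint from its own push-off. Hence
$w(S)=0$. The factors in \eqref{eq:PsiL} now turn the exponent into $m(S)$.

The homology of a link in a 3-sphere is obtained by identifying the homologies of
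its diagrams along framed isotopies \cite[Section 4]{MWW1}. For an isotopy, all
$m(S)$ vanish. So $\Psi_{\tau,L}$ is well defined.
\end{proof}

\section{Skein lasagna module}\label{sec:skein}

We recall the definition from \cite{MWW1,MWW2}. A \emph{filling}
$F=(\Sigma,\{(B_i,L_i,v_i)\})$ of $(W,L)$ has finitely many disjoint input balls
$B_i$ in the interior of $W$. It has a framed surface $\Sigma$ in their
complement, bounded by $L$ and by links $L_i\subset\partial B_i$, and labels
$v_i\in\KR(L_i;k,P)$.

A filling of a 4-ball can be evaluated in the homology of its boundary link. One
tubes the input balls together away from $\Sigma$, maps $\bigotimes v_i$ to the
homology of the split union, and applies $\KR(\Sigma)$. The module $\Sk(W,L;k,P)$
is the $k$-span of fillings modulo multilinearity, isotopy, and the
\emph{enclosure relation}: an input ball labeled $v$ may be replaced by a filling
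of that ball which evaluates to $v$. It is graded by homological degree and by the
class of $\Sigma$ in $H_2(W,L)$.

Homology, tensor products, and cokernels commute with a flat extension $k\to l$.
So for such an extension, base change gives
\begin{equation}\label{eq:flat}
l\otimes_k\Sk(W,L;k,P)\cong\Sk(W,L;l,P).
\end{equation}

Let $S$ be a component of $\Sigma$ and $g\in A_P$. We write $g(x_S)F$ for the
filling with one more small input ball on $S$, whose unknot is labeled $g$. In the
skein lasagna module these operations commute and are multiplicative in $g$. If an
input component $K$ lies on $S$, then $g(x_S)$ agrees with the action of $g(x_K)$
on the label. All of this follows by sliding the small balls along $S$ and
enclosing them. In particular, each component $K$ of $L$ gives an action $g(x_K)$
of $A_P$ on $\Sk(W,L;k,P)$.

Capping off the input boundary $\din S$ inside the balls gives a class
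$[S]\in H_2(W,L)$. The framing of $L$ defines a symmetric intersection form on
$H_2(W,L)$. Since $\Sigma$ is disjoint from its push-off,
\begin{equation}\label{eq:int}
[S]\cdot[S']=\sum_i\lk(S\cap\partial B_i,\,S'\cap\partial B_i),
\end{equation}
with the convention $\lk(K,K)=\fr(K)$. For $\alpha\in H_2(W,L)$, let
$|\partial\alpha|$ be the sum of the coefficients of $\partial\alpha\in H_1(L)$ in
the basis of components.

\begin{dfn}\label{dfn:char}
A homomorphism $\nu\colon H_2(W,L)\to\ZZ$ is \emph{characteristic} if
$\nu(\alpha)\equiv\alpha\cdot\alpha+|\partial\alpha|\pmod2$ for all $\alpha$.
\end{dfn}

Such a $\nu$ always exists. The right-hand side is additive modulo $2$, and it
factors through the free abelian group $H_2(W,L)/\text{torsion}$, so it lifts to
$\ZZ$. If $L=\emptyset$ and the intersection form is even, one may take $\nu=0$.

For a component $S$ of a filling, set
\[
m_\nu(S)=\frac{\nu[S]-\mu(\din S)-\chi(S)}2 .
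\]
This is an integer. Indeed, $\chi(S)$ has the parity of the number of boundary
circles of $S$. By \eqref{eq:int}, $\mu(\din S)$ has the parity of $[S]\cdot[S]$
plus the number of input circles. So $\mu(\din S)+\chi(S)$ has the parity of
$[S]\cdot[S]+|\partial[S]|$.

\begin{thm}\label{thm:main}
Let $W$ be a 4-manifold, $L\subset\partial W$ a link, and $\nu$ a characteristic
homomorphism. For each morphism $\tau\colon(k,P)\to(l,Q)$ of $\Ext$, the formula
\begin{equation}\label{eq:main}
\Psi_\tau\big(\Sigma,\{(B_i,L_i,v_i)\}\big)
=\prod_S\omega(x_S)^{m_\nu(S)}\,
\big(\Sigma,\{(B_i,L_i,\Psi_{\tau,L_i}v_i)\}\big)
\end{equation}
defines a $\tau$-semilinear map $\Psi_\tau\colon\Sk(W,L;k,P)\to\Sk(W,L;l,Q)$.
These maps make $\Sk(W,L;-)$ a functor on $\Ext$ which extends the usual base
change. They preserve the homological degree and the class in $H_2(W,L)$, and
\begin{equation}\label{eq:dots}
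\Psi_\tau(g(x_S)F)=\tau(g)(x_S)\,\Psi_\tau(F).
\end{equation}
In particular, every $k$-algebra isomorphism $A_P\to A_Q$ induces an isomorphism of
skein lasagna modules, and $\mathrm{Aut}_k(A_P)$ acts on $\Sk(W,L;k,P)$.
\end{thm}

\begin{proof}
The right-hand side of \eqref{eq:main} is additive and semilinear in each label.
It is invariant under isotopy by Theorem \ref{thm:link}.

For the enclosure relation, let $F_1$ have an input ball $B$ whose label $v$ is the
evaluation of a filling $F_3$ of $B$. Let $F_2$ be obtained by inserting $F_3$.
Write $S_n$ for a component of the surface of $F_n$. By Theorem \ref{thm:link},
the image of $v$ is the evaluation of $F_3$ after its labels are transformed and
each $S_3$ is decorated by $\omega^{m(S_3)}$. Apply the enclosure relation over
$(l,Q)$. It shows that $\Psi_\tau(F_1)$ equals $F_2$ with transformed labels, where
each $S_2$ carries $\omega$ to the power
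\[
\sum_{S_1\subset S_2}m_\nu(S_1)+\sum_{S_3\subset S_2}m(S_3).
\]
In this sum the terms $\mu(K)$ for $K\subset\partial B$ cancel. Euler
characteristics add, because the gluing is along circles, and
$[S_2]=\sum_{S_1\subset S_2}[S_1]$. So the sum is $m_\nu(S_2)$, and
$\Psi_\tau(F_1)=\Psi_\tau(F_2)$.

Adding a small ball on $S$ lowers $\chi(S)$ by one and raises $\mu(\din S)$ by one,
so $m_\nu(S)$ is unchanged. The new label is transformed by $\tau$. This proves
\eqref{eq:dots}. The identity $\Psi_{\sigma\tau}=\Psi_\sigma\Psi_\tau$ now follows
from Theorem \ref{thm:link} and
$\omega^{\sigma\tau}=\omega^\sigma\sigma(\omega^\tau)$. For a base change, and in
particular for the identity, all $u_{ij}$ equal $1$. The assertion on gradings is
clear from \eqref{eq:main}.
\end{proof}

\begin{rmk}
Any other characteristic homomorphism has the form $\nu+2\lambda$. It changes
$\Psi_\tau$ by the automorphism $F\mapsto\prod_S\omega(x_S)^{\lambda[S]}F$. The maps
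$\Psi_\tau$ commute with the diffeomorphisms of $(W,L)$ that preserve $\nu$.
\end{rmk}

\section{Infinitesimal symmetries}\label{sec:inf}

\subsection{A flat connection}
Fix $W$, $L$, and $\nu$. Let $\mathfrak D(k,P)$ be the set of derivations $\xi$ of
the ring $A_P$ such that $\xi(k)\subset k$. It is a $k$-module and a Lie ring.

\begin{thm}\label{thm:conn}
There are additive operators $\nabla_\xi$ on $\Sk(W,L;k,P)$, for
$\xi\in\mathfrak D(k,P)$, such that for all $r\in k$
\[
\nabla_\xi(rv)=\xi(r)v+r\nabla_\xi v,\qquad
\nabla_{r\xi+\zeta}=r\nabla_\xi+\nabla_\zeta,\qquad
[\nabla_\xi,\nabla_\zeta]=\nabla_{[\xi,\zeta]}.
\]
\end{thm}

\begin{proof}
Let $\varepsilon^2=0$. Then $\tau_\xi=1+\varepsilon\xi$ is an automorphism of
$(k[\varepsilon],P)$. By \eqref{eq:flat} it acts on $\Sk(W,L;k,P)[\varepsilon]$.
The action commutes with $\varepsilon$, and by functoriality it is the identity
modulo $\varepsilon$. So it has the form $1+\varepsilon\nabla_\xi$.

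Semilinearity gives the Leibniz rule, and $\tau_\xi\tau_\zeta=\tau_{\xi+\zeta}$
gives additivity in $\xi$. The base change $\varepsilon\mapsto r\varepsilon$
intertwines $\tau_\xi$ with $\tau_{r\xi}$, so $\nabla_{r\xi}=r\nabla_\xi$. Finally,
over $k[\varepsilon,\varepsilon']$ the group commutator of $1+\varepsilon\xi$ and
$1+\varepsilon'\zeta$ is $1+\varepsilon\varepsilon'[\xi,\zeta]$. Applying the
functor gives the last identity.
\end{proof}

For $g\in R[x]$, the derivation $\xi_g=\sum_ig(X_i)\,\partial/\partial X_i$
preserves $R$ and $A$, and it sends $x$ to $g$. An element $\xi$ of
$\mathfrak D_N=\mathfrak D(R,\PP)$ is determined by $\xi(x)$, since
differentiating $\PP(x)=0$ determines the $\xi(E_m)$. Hence $\mathfrak D_N$ is a
free $R$-module with basis $\xi_1,\xi_x,\dots,\xi_{x^{N-1}}$.

These vector fields are tangent to the discriminant, since
$\xi_g(\Delta)=2\Delta\sum_{i<j}\partial g(X_i,X_j)$. The determinant of the matrix
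$(\xi_{x^n}(E_m))$ is a Vandermonde determinant times the Jacobian of the $E_m$, so
it is $\pm\Delta$. Saito's criterion \cite{Sa} then gives the classical description
\begin{equation}\label{eq:log}
\QQ\otimes\mathfrak D_N=\{\xi\in\mathrm{Der}(\QQ\otimes R)\ :\ \xi(\Delta)\in(\Delta)\}.
\end{equation}

\begin{cor}\label{cor:witt}
The equivariant module $\Sk(W,L;R,\PP)$ has a flat connection along
$\mathfrak D_N$. The operators $\mathsf L_n=-\nabla_{\xi_{x^{n+1}}}$, $n\geq-1$, are
defined over $\ZZ$ and satisfy
\[
[\mathsf L_n,\mathsf L_m]=(n-m)\mathsf L_{n+m},\qquad
\mathsf L_{n+N}-E_1\mathsf L_{n+N-1}+\dots+(-1)^NE_N\mathsf L_n=0 .
\]
\end{cor}

\begin{proof}
Both identities hold in $\mathfrak D_N$, the second because $\PP(X_i)=0$.
\end{proof}

\subsection{Comparison with the \texorpdfstring{$\sll_2$}{sl(2)}-action}
In this subsection the ground ring is $\Bbbk\otimes R$, with $2$ invertible in
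$\Bbbk$. For $g\in\Bbbk[x]$, the derivatives of $u_{ij}$ and $\omega$ along
$\xi_g$ are
\[
\partial g(X_i,X_j)\qquad\text{and}\qquad
\dot\omega_g=\sum_{j\neq1}\partial g(X_1,X_j).
\]
The generators $\mathsf e,\mathsf h,\mathsf f$ of $\sll_2$ correspond to
$g=-1,-2x,x^2$.

We recall the action of \cite[Sections 3 and 4]{QRSWW}, with parameters
$t_1=t_2=\frac12$; see Remark \ref{rmk:t} for other values. Links carry hollow and
solid green dots with multiplicities in $\Bbbk$. A hollow or solid dot of
multiplicity one adds to the action of $g$ the decoration
\begin{equation}\label{eq:green}
\tfrac12g'(x)\qquad\text{or}\qquad\tfrac12\sum_ig'(X_i)-\tfrac12g'(x)
\end{equation}
respectively. On each component $S$ of a filling, the outgoing multiplicities must
exceed the incoming ones by $(N-1)\chi(S)/2$ for hollow dots and by $\chi(S)/2$ for
solid dots. Then $\sll_2$ acts on the labels by the Leibniz rule.

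For any $g\in\Bbbk[x]$, let $\gamma_g$ be the sum of the operators
\eqref{eq:green} over the green dots of $L$, counted with multiplicity. For
decorations $h(x,y)$ and $h(x)$, define
\[
\mathsf I(h)F=\sum_{S,S'}([S]\cdot[S'])\,h(x_S,x_{S'})F,\qquad
\mathsf V(h)F=\sum_S\nu[S]\,h(x_S)F .
\]
These formulas respect the enclosure relation, because the classes $[S]$ add when
components merge. They define commuting $R$-linear operators.

\begin{thm}\label{thm:compare}
The operators
\[
\rho_g=\nabla_{\xi_g}-\tfrac12\mathsf I(\partial g)-\tfrac12\mathsf V(\dot\omega_g)+\gamma_g,
\qquad g\in\Bbbk[x],
\]
do not depend on $\nu$. They define an action of the Lie algebra
$\Bbbk[x]\frac{d}{dx}$ on $\Sk(W,L;\Bbbk\otimes R,\PP)$. Its restriction to
$\sll_2$ is the action of \cite[Theorem 4.1]{QRSWW}.
\end{thm}

\begin{proof}
By \eqref{eq:main}, the contribution of $\nu$ to $\nabla_{\xi_g}$ is
$\frac12\mathsf V(\dot\omega_g)$, which cancels.

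The polynomial $\partial g$ is the logarithmic derivative of $x-y$ along
$g(x)\partial_x+g(y)\partial_y$. Hence $g\mapsto\partial g$ is a 1-cocycle:
\[
\partial(gh'-hg')=\xi_g(\partial h)-\xi_h(\partial g).
\]
So are $\dot\omega_g$ and the expressions \eqref{eq:green}, which are sums of
specializations of it. By \eqref{eq:dots},
$[\nabla_\xi,\mathsf I(h)]=\mathsf I(\xi h)$, and likewise for $\mathsf V$ and for
decorations on $L$. Thus $\rho-\nabla$ is a 1-cocycle with values in a commuting
family of operators. Therefore $\rho$ is an action.

Now let $g\in\{-1,-2x,x^2\}$, so that $\partial g(x,y)=\frac12(g'(x)+g'(y))$. Let
$\rho^0$ be the operator of \cite{QRSWW} on the complex of a diagram $D$ without
green dots. By \cite[Section 3.2]{QRSWW}, it acts on a foam
$F\colon\emptyset\to\Gamma$ by differentiating the decorations and adding a
decoration of value
\[
-\tfrac12\sum_{i<j}\chi(F_{ij})\,\partial g(X_i,X_j).
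\]
By \cite[Section 3.5]{QRSWW}, it also adds $-\frac s2\partial g(x_1,x_2)$ for each
crossing of sign $s$ resolved as $\one$, where $x_1,x_2$ refer to the incoming
edges.

By \eqref{eq:kappa} and \eqref{eq:chi}, the derivative of $\kappa(F,c)$ is
\[
-\tfrac12\sum_{i<j}\big(\chi(F_{ij})-n_{ij}(\Gamma)\big)\partial g(X_i,X_j)
-\tfrac12\sum_i\rot(\Gamma_i)\,\dot\omega_g(X_i).
\]
Here $n_{ij}(\Gamma)$ counts the thick edges of color $\{i,j\}$. The derivative of
$\theta_\Gamma$ adds $-\partial g(x_1,x_2)$ for each negative crossing resolved as
$\B$. So in the derivative of $\Phi_{\tau,D}$ minus $\rho^0$, a crossing of sign $s$
contributes $\frac s2\partial g(x_1,x_2)$, whichever way it is resolved.

Arrange for all crossings to point upwards. The rotation term is then the sum over
the edges of $D$ of $-\frac12\dot\omega_g$ times the rotation number of the edge.
On homology it cancels the rotation numbers in \eqref{eq:PsiL}. The derivative of
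the map \eqref{eq:PsiL} is therefore
\[
\rho^0+\tfrac12\sum_{K,K'}\lk(K,K')\,\partial g(x_K,x_{K'})
+\tfrac12\sum_K\mu(K)\,\dot\omega_g(x_K),
\]
where the first sum is over ordered pairs of components. Let $\rho^0$ act on the
labels of a filling $F$ by the Leibniz rule. Then \eqref{eq:int} and
\eqref{eq:main} give
\[
\rho_gF=\rho^0F+\gamma_gF-\tfrac12\sum_S\chi(S)\,\dot\omega_g(x_S)F .
\]
Finally, $\dot\omega_g$ is the contribution of $N-1$ hollow dots and one solid dot.
So the last two terms are exactly the contribution of the green dots on the input
links.
\end{proof}

\begin{rmk}\label{rmk:t}
In the formulas of \cite{QRSWW}, passing from $(\frac12,\frac12)$ to $(t_1,t_2)$
amounts to adding hollow dots at each crossing. The two legs on one side get
multiplicity $\frac12(\frac12-t_1)$, and the two on the other side get
$\frac12(\frac12-t_2)$. By (K2), the effect on homology is a hollow dot of
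multiplicity $\frac12(1-t_1-t_2)$ on each strand through the crossing. In
particular, all parameters with $t_1+t_2=1$ give the action above.
\end{rmk}

\section{Module structure}\label{sec:structure}

\subsection{Associated primes}
Let $p$ be zero or a prime, and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a
partition of $N$. Let $\pp_{p,\lambda}$ be the kernel of the map
\[
R\to(\ZZ/p)[y_1,\dots,y_n],\qquad \PP\mapsto\prod_j(x-y_j)^{\lambda_j}.
\]
The next proof follows Landweber's argument for invariant primes \cite{La}.

\begin{thm}\label{thm:primes}
For any ring $\Bbbk$ and any $(W,L)$, every associated prime of the $R$-module
$M=\Sk(W,L;\Bbbk\otimes R,\PP)$ is one of the $\pp_{p,\lambda}$.
\end{thm}

\begin{proof}
Factor $\Bbbk\otimes\tau_\un$ as the base change along $\Bbbk\otimes\eta_1$ followed
by a change of variable. Theorem \ref{thm:main}, Lemma \ref{lem:H}, and
\eqref{eq:flat} give an isomorphism of $H$-modules
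\[
H\otimes_{\eta_1}M\cong H\otimes_{\eta_0}M .
\]
For a flat map $R\to H$ of Noetherian rings and any $R$-module $M$, the associated
primes of $H\otimes_RM$ are those of the modules $H/\pp H$ with $\pp$ associated to
$M$ \cite[Theorem 23.2]{Mat}. So if $\pp$ is associated to $M$, Lemma \ref{lem:H}
gives a prime $\mathfrak q$ with $\eta_0(\pp)H=\eta_1(\mathfrak q)H$. Applying the
common left inverse shows that $\pp=\mathfrak q$. Consequently, if $A_P\cong A_Q$ as
algebras over a field, then $\pp$ vanishes at $P$ if and only if it vanishes at $Q$.

Embed $R/\pp$ in an algebraically closed field of infinite transcendence degree
over its prime field, and let $p$ be its characteristic. Let $P$ be the image of
$\PP$ and $\lambda$ the partition given by the multiplicities of its roots. Then
$\pp_{p,\lambda}\subset\pp$. Let $Q=\prod_j(x-y_j)^{\lambda_j}$ with algebraically
independent $y_j$ in the same field. The Chinese remainder theorem gives
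$A_P\cong A_Q$. Hence $\pp$ vanishes at $Q$, which means
$\pp\subset\pp_{p,\lambda}$.
\end{proof}

Thus $M$ has finitely many associated primes in each characteristic, although it
need not be finitely generated. For $N\geq4$ an $\sll_2$-action alone cannot force
this, since its orbits on $\operatorname{Spec}(\mathbb C\otimes R)$ have dimension at
most $3$.

\subsection{Positive characteristic}

\begin{thm}\label{thm:free}
Let $k$ be a field of characteristic $p$, let $N$ be a power of $p$, and let $K$ be
a component of $L$. Then $M=\Sk(W,L;k,x^N)$ is free over $k[x_K]/(x_K^N)$.
\end{thm}

\begin{proof}
Let $l=k[y]/(y^N)$. Since $(x+y)^N=x^N+y^N$, the rule $x\mapsto x+y$ is a change of
variable of $(l,x^N)$. By \eqref{eq:flat} and \eqref{eq:dots}, it induces an
automorphism of $M\otimes_kl$ which conjugates $x_K$ to $z=x_K+y$. We have
$k[x_K,y]/(x_K^N,y^N)=k[x_K,z]/(x_K^N,z^N)$. Therefore
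$M\otimes_kl\cong M\otimes_kk[z]/(z^N)$, which is free over $k[z]/(z^N)$. So
$M\otimes_kl$ is free over $k[x_K]/(x_K^N)$. Its direct summand $M$ is projective
over this local ring, hence free.
\end{proof}

\begin{cor}
Under the same assumptions on $k$ and $N$, the $\gll_N$-homology of a link in
$\sphere^3$ is isomorphic to its reduced homology tensored with $k[x]/(x^N)$, up to
an overall shift. In particular, the bigraded reduced homology does not depend on
the base point.
\end{cor}

\begin{proof}
Let $C$ be the complex of a diagram and $x$ the operator at the base point. The
preceding proof applies both to the terms of $C$ and to its homology, so all of
these are free over $k[x]/(x^N)$. As $C$ is bounded, it is the direct sum of its
homology and a contractible complex. The reduced homology $H(x^{N-1}C)$ is
therefore $x^{N-1}H(C)$.
\end{proof}

For $N=2$ this is a theorem of Shumakovitch \cite{Sh}. For $N=p$ it is due to Wang
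\cite{Wang}, with another proof in \cite{QRSW3}. Wang asked whether it holds
whenever $p$ divides $N$. Our argument does not decide this when $N$ is not a power
of $p$.

\section{Examples}\label{sec:ex}

\subsection{Computation for \texorpdfstring{$\ball^4$}{B4}}
The skein lasagna module of $(\ball^4,L)$ is the homology of $L$. A trefoil shows
that the connection of Corollary \ref{cor:witt} cannot be extended to more vector
fields. Write $R_\QQ=\QQ\otimes R$.

\begin{prop}\label{prop:sharp}
A derivation $\xi$ of $R_\QQ$ lies in $\QQ\otimes\mathfrak D_N$ if and only if every
module $\Sk(W,L;R_\QQ,\PP)$ has an additive operator which preserves the homological
degree and satisfies the Leibniz rule with respect to $\xi$.
\end{prop}

\begin{proof}
One direction is Theorem \ref{thm:conn}. For the other, let $L\subset\partial\ball^4$
be the closure of $\sigma_1^{-3}$. The usual simplification of two-strand twists
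(see for instance \cite[Section 8]{GR1}) reduces the complex of $\sigma_1^{-3}$, up
to shifts and signs, to
\[
\one\xrightarrow{\ \text{zip}\ }\B\xrightarrow{\ x_1-x_1'\ }\B
\xrightarrow{\ x_1-x_2'\ }\B,
\]
where $x_1,x_2$ and $x_1',x_2'$ refer to the incoming and outgoing edges. The closure
of $\B$ has state space $\QQ[X_1,\dots,X_N]^{S_1\times S_1\times S_{N-2}}$, on which
the last map is multiplication by $X_1-X_2$. The top homology is its cokernel. Its
annihilator in $R_\QQ$ consists of the symmetric polynomials that vanish at
$X_1=X_2$, so it is $(\Delta)$. By the Leibniz rule, $\xi$ preserves this
annihilator. Now apply \eqref{eq:log}.
\end{proof}

\subsection{Computation for \texorpdfstring{$\ball^2\times\sphere^2$}{B2 x S2}}
This manifold has one 2-handle, attached along the $0$-framed unknot. Take
$L=\emptyset$ and $\nu=0$. Let $O_{m,n}$ consist of $m$ positively and $n$ negatively
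oriented parallel copies of the attaching circle. Let $\langle g\rangle\in k$ be the
evaluation of a sphere decorated by $g\in A_P$.

We use the 2-handlebody formula of Manolescu and Neithalath \cite{MN}. Its proof
applies to any functorial link homology; see \cite[Section 2]{RenW} and \cite{MSW}.
It says that capping with copies of the core identifies the skein lasagna module with
the quotient of $\bigoplus_{m,n}\KR(O_{m,n};k,P)$ by two relations. Braiding the
copies acts trivially. Creating two oppositely oriented copies by an annulus
decorated by $g$ acts as multiplication by $\langle g\rangle$.

\begin{prop}\label{prop:B2S2}
The module $\Sk(\ball^2\times\sphere^2,\emptyset;k,P)$ is the coordinate ring of the
group of units of $A_P$:
\[
\Sk(\ball^2\times\sphere^2,\emptyset;k,P)\cong
k[y_0,\dots,y_{N-1}][\mathrm{Nm}(y)^{-1}],\qquad y=\sum_ny_nx^n,
\]
where $\mathrm{Nm}$ is the norm from $A_P$ to $k$. Under this identification,
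$\Psi_\tau$ transports functions along the isomorphism
$(l\otimes_kA_P)^\times\to A_Q^\times$ induced by $\tau$.
\end{prop}

\begin{proof}
The module $\KR(O_{m,n};k,P)=A_P^{\otimes m}\otimes A_P^{\otimes n}$ is spanned by
decorated parallel disks, and braids permute these disks. So the first relation
leaves $\mathrm{Sym}(A_P)\otimes\mathrm{Sym}(A_P)$. The pairing $\langle gy\rangle$
on $A_P$ is perfect. Sending $g$ to the function $\ell_g(y)=\langle gy\rangle$
identifies this ring with the polynomial functions of $(y,z)\in A_P\times A_P$.

By neck-cutting, the annulus decorated by $g$ becomes multiplication by the function
$\langle gyz\rangle$. The second relation therefore imposes
$\langle gyz\rangle=\langle g\rangle$ for all $g$, which is the equation $yz=1$.

Each core disk $S$ has $\chi(S)=\mu(\din S)=1$, so $m_0(S)=-1$. Thus $\Psi_\tau$ is
the ring map sending $\ell_g$ to $\ell_{\omega^{-1}\tau(g)}$. Applying
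\eqref{eq:cob} to a cap gives
$\langle\omega^{-1}\tau(g)\rangle=\tau\langle g\rangle$. Hence
$\Psi_\tau(\ell_g)(\tau y)=\tau(\ell_g(y))$, as claimed.
\end{proof}

\begin{rmk}
For $N=2$ and $(k,P)=(R,\PP)$, put $A_1=\ell_1$ and $A_0=\ell_x$, as in
\cite[Section 6.3]{QRSWW}. Proposition \ref{prop:B2S2} then reads
\[
\Sk(\ball^2\times\sphere^2,\emptyset;R,\PP)\cong
R[A_0,A_1]\big[(A_0^2-E_1A_0A_1+E_2A_1^2)^{-1}\big].
\]
At $E_1=E_2=0$ this is the ring $\ZZ[A_0^{\pm1},A_1]$ of \cite{MN}. It differs from
the equivariant ring used in \cite[Section 6.3]{QRSWW}, where $A_0$ is inverted in
place of the norm. There is an independent reason why $A_0$ cannot be invertible.
The operator $\mathsf e$ is locally nilpotent on every equivariant skein lasagna
module, because it acts by lowering the quantum degrees of the labels, and these are
bounded below. It kills the norm, whereas
$\mathsf e^n(A_0^{-1})=n!\,A_1^nA_0^{-n-1}$ never vanishes in characteristic zero.
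\end{rmk}

\end{document}
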